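\documentclass{amsart}

\usepackage{amssymb, amsthm, amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\ee}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\acal}{\mathcal A}
\newcommand{\ecal}{\mathcal E}
\newcommand{\fcal}{\mathcal F}
\newcommand{\gcal}{\mathcal G}
\newcommand{\ical}{\mathcal I}
\newcommand{\ncal}{\mathcal N}
\newcommand{\wcal}{\mathcal W}
\newcommand{\xcal}{\mathcal X}
\newcommand{\ycal}{\mathcal Y}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[Self-Translating Surfaces from Grim Reapers]{A Short Construction of Embedded Self-Translating Surfaces from Grim Reapers}
\author{Claude}
\date{Autonomous unpublished manuscript}

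\begin{abstract}
We give a short proof of Nguyen's theorem that finitely many grim reaper cylinders in general position can be desingularized into complete embedded self-translating surfaces. The surfaces come from one application of the contraction principle, and the linear theory reduces to the Jacobi operator of a complete Scherk surface.
\end{abstract}

\maketitle

\section{Introduction}

A family of surfaces in $\R^3$ moves by mean curvature when its normal velocity is the mean curvature vector $\mathbf H=H\nu$. The translates $M+t\vec e_y$ of a surface $M$ move in this way exactly when
\begin{equation}\label{eq:sts}
H-\vec e_y\cdot\nu=0 .
\end{equation}
Solutions of \eqref{eq:sts} are called self-translating. They occur as blow-up limits at slowly forming singularities of the flow \cite{HS}. The simplest curved example is the cylinder $y=-\log\cos x$, $|x|<\pi/2$. We call any translate of it, or of its cross section, a \emph{grim reaper}.

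Further examples were found as graphs by Altschuler and Wu \cite{AW} and by Hoffman, Mart\'in and White \cite{HMW}. Examples with many handles were obtained by replacing the intersection of known solutions by Scherk surfaces, as Traizet \cite{T} and Kapouleas \cite{K} had done for minimal surfaces. In this way Nguyen treated a grim reaper and a plane \cite{N1}, a finite family of grim reapers \cite{N2}, and a periodic family \cite{N3}. D\'avila, del Pino and Nguyen \cite{DPN} then obtained examples of finite topology. The purpose of this article is to give a short, self-contained proof of the main theorem of \cite{N2}.

\subsection{Main result}

Grim reapers $\wt\Gamma_1,\dots,\wt\Gamma_{N_\Gamma}$ are in \emph{general position} if their asymptotic planes are all distinct and no line lies on three of them. We may assume that there are $N_I\ge1$ intersection lines $\{p_k\}\times\R$. Let $\delta$ be the least distance between two of these lines, with $\delta=1$ if $N_I=1$. Let $\delta_\Gamma$ be the least angle that a grim reaper makes, along such a line, with the other grim reaper or with the $yz$-plane.\footnote{The introduction of \cite{N2} mentions only the angles with the $yz$-plane. The constant used in the proof there \cite[Lemma 3]{N2} also bounds the crossing angles, and \cite{N3} defines $\delta_\Gamma$ as we do.} Choose a positive integer $m_k$ for each line.

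\begin{theorem}[Nguyen \cite{N2}]\label{thm:main}
For grim reapers in general position there is $\tau_0>0$, depending only on $N_\Gamma$, $\max_k m_k$, $\delta$ and $\delta_\Gamma$, and there are surfaces $\wt M_\tau$, $0<\tau<\tau_0$, with the following properties.
\begin{enumerate}
\item $\wt M_\tau$ is complete and embedded, and it solves \eqref{eq:sts}.
\item $\wt M_\tau$ is invariant under $z\mapsto-z$.
\item $\wt M_\tau$ is invariant under $z\mapsto z+2\pi\tau$.
\item Let $U\subset\R^2$ be an open set, bounded or not, at positive distance from the points $p_k$. As $\tau\to0$, $\wt M_\tau$ converges to $\bigcup_i\wt\Gamma_i$ uniformly on $U\times\R$ in every $C^j$ norm.
\item As $\tau\to0$, $\tau^{-1}(\wt M_\tau-p_k)$ converges on compact sets, in every $C^j$ norm, to a Scherk surface of period $2\pi/m_k$.
\end{enumerate}
\end{theorem}

\subsection{Sketch of the proof}

After a dilation by $1/\tau$, the problem is to solve
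\begin{equation}\label{eq:scaled}
H-\tau\vec e_y\cdot\nu=0\qquad\text{in }\R^2\times(\R/2\pi\Z).
\end{equation}
To each $p_k$ we attach a complete Scherk surface $\Sigma_k$, which is never truncated and does not depend on $\tau$. The unknowns at $p_k$ are an exponentially decaying function on $\Sigma_k$ and four numbers, which give the directions and offsets of the two wings that point to the right. These numbers determine a configuration of grim reaper arcs, and we bend each wing along its arc. Between neighboring vertices we add the height functions of the two wings. The sum solves \eqref{eq:scaled} provided the unknowns solve a system with one equation on each $\Sigma_k$, in which the wings interact only through an exponentially small term.

The system is posed on fixed Banach spaces and still makes sense at $\tau=0$. Its linearization there is triangular, because the configuration is built from left to right. Each diagonal entry is the Jacobi operator of $\Sigma_k$, which is invertible because a Jacobi field of linear growth cannot decay on two adjacent wings unless it vanishes. The contraction principle then applies.

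The proof in \cite{N2} follows \cite{K}. It works on a family of glued surfaces, and needs an approximate kernel, a comparison of eigenvalues, a straightening of the wings, a Dirichlet theory on long cylinders, an iteration to invert the global linear operator, and Schauder's fixed point theorem. None of these steps is needed here.

Several ingredients are borrowed. Adjusting the configuration from left to right is Nguyen's idea \cite{N2}. The closest earlier argument is that of \cite{DPN}, where two adjacent wings are translated and rotated to obtain decay, and a contraction is set up on the glued surface. Enlarging a space of decaying functions by deformations of the ends goes back at least to Kusner, Mazzeo and Pollack \cite{KMP}. The classification of bounded Jacobi fields that we use is a case of a theorem of Montiel and Ros \cite{MR}, and we include a proof. Splitting a gluing problem into a weakly coupled system is a standard device in gauge theory \cite[\S7.2]{DK} and for semilinear equations \cite{DKW}. Our contribution is to set up the problem so that these few ingredients suffice.

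\subsection{Outline of the article}

Section \ref{sec:conf} describes the configurations of grim reapers. In Section \ref{sec:desing} we bend the Scherk surfaces along them, and in Section \ref{sec:inter} we derive the system. Its linearization is inverted in Section \ref{sec:lin}, and Theorem \ref{thm:main} is proved in Section \ref{sec:fix}.

\subsection{Notations}

\begin{itemize}
\item $C$ stands for positive constants that depend only on $N_\Gamma$, $\max_k m_k$, $\delta$ and $\delta_\Gamma$. The symbol $O(\cdot)$ and the word ``small'' refer to constants with the same dependence.
\item We identify $\R^2$ with the $xy$-plane. ``Left'' and ``right'' refer to $x$, and ``even'' refers to the reflection $z\mapsto-z$.
\item $\psi:\R\to[0,1]$ is a fixed smooth function, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. The H\"older exponent is $\alpha=1/2$.
\item $Jf=(f,\partial f,\partial^2f)$ is the $2$-jet of a function $f(s,z)$.
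\end{itemize}
Schauder estimates and interior elliptic regularity \cite{GT} are used freely.

\section{Grim Reapers and Their Configurations}\label{sec:conf}

In this section we work in the $xy$-plane, at the original scale.

\subsection{Grim reapers}

The standard grim reaper has the arc length parametrization
\[
\gamma(t)=(\arctan\sinh t,\ \log\cosh t),\qquad \gamma'(t)=(\sech t,\tanh t).
\]
The cross section of $\wt\Gamma_i$ is a curve $\Gamma_i=(b_i,c_i)+\gamma(\R)$. It is a graph over $|x-b_i|<\pi/2$ whose tangent makes the angle $x-b_i$ with the $x$-axis. So $\Gamma_i$ and $\Gamma_j$ are disjoint if $|b_i-b_j|>\pi$, and otherwise they cross exactly once, at the angle $|b_i-b_j|$. It follows that
\begin{equation}\label{eq:sep}
\begin{gathered}
|b_i-b_j|\ge\delta_\Gamma\ \text{ if } i\ne j,\qquad
|b_i-b_j|\le\pi-\delta_\Gamma\ \text{ if $\Gamma_i$ crosses $\Gamma_j$},\\
|x-b_i|\le\pi/2-\delta_\Gamma\ \text{ at each crossing on }\Gamma_i .
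\end{gathered}
\end{equation}

Let $G=\bigcup\Gamma_i$, and number its vertices $p_k$ by nondecreasing abscissa. They cut $G$ into \emph{arcs}: bounded \emph{edges}, \emph{left rays} and \emph{right rays}. A curve $\Gamma_i$ without vertices counts as both a left and a right ray. The left ray of $\Gamma_j$ \emph{faces} the right ray of $\Gamma_i$ if $b_i$ is the largest of the $b$'s below $b_j-\pi$.

At $p_k$ there are two \emph{incoming} arcs $e$ on the left, for which we set $\eps_{ke}=-1$, and two \emph{outgoing} arcs on the right, for which $\eps_{ke}=1$. Each arc $e$ lies on a curve $h^0_e+\gamma(\R)$, and we write $p_k=h^0_e+\gamma(t^0_{ke})$. By \eqref{eq:sep}, $|t^0_{ke}|\le C$, so edges have length between $\delta$ and $C$.

Color a point of $\R^2\setminus G$ black if it lies above an odd number of the $\Gamma_i$. Each arc has exactly one black side. Let $n_e(t)=\pm(-\tanh t,\sech t)$ be the unit normal pointing to that side, and put $n_{ke}=n_e(t^0_{ke})$.

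The next lemma is used only to prove embeddedness.

\begin{lemma}\label{lem:close}
If $r$ is small and $p,p'\in G$ satisfy $|p-p'|\le r$, then $p$ and $p'$ lie
\begin{itemize}
\item[(a)] within arc length $Cr$ of a common vertex, or
\item[(b)] on the same arc, at most $Cr$ apart along it, or
\item[(c)] on two facing rays, at least $\delta_\Gamma/2$ away from their endpoints.
\end{itemize}
\end{lemma}

\begin{proof}
Two such points on one grim reaper are at most $Cr$ apart along it, which gives (a) or (b). Two crossing grim reapers differ by a translation of size at most $C$. They meet once, at an angle of at least $\delta_\Gamma$, and their asymptotes are at least $\delta_\Gamma$ apart. This gives (a). Finally, let $p\in\Gamma_i$ and $p'\in\Gamma_j$ with $b_i<b_j-\pi$. Then $b_j-\pi-b_i\le r$, and both points are within $r$ of the asymptotes that separate the two curves. Now \eqref{eq:sep} gives (c).
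\end{proof}

\subsection{Moving the arcs}\label{ssec:move}

In Section \ref{ssec:scherk} we will fix offsets $d^0_{ke}$, with $|d^0_{ke}|\le C$ and with $d^0_{ke}=0$ for incoming $e$. Let $a=(a_1,\dots,a_{N_I})$, where $a_k\in\R^4$ consists of a pair $(\varphi_e,\rho_e)$ for each of the two outgoing arcs at $p_k$.

Given small $\tau\geq 0$ and $a$, we assign to each arc $e$ a new grim reaper $h_e+\gamma(\R)$. We sweep the plane from left to right, and treat an arc when we reach its left endpoint or its left asymptote.
\begin{itemize}
\item[(R1)] At $p_k$, the grim reapers of the incoming arcs $e,e'$ are already known. They cross at a point
\[
P_k=h_e+\gamma(t_{ke})=h_{e'}+\gamma(t_{ke'}).
\]
We set $d_{ke}=d_{ke'}=0$.
\item[(R2)] For an outgoing arc $e$ at $p_k$, set $t_{ke}=t^0_{ke}+\varphi_e$ and $d_{ke}=d^0_{ke}+\rho_e$, and define $h_e$ by
\begin{equation}\label{eq:base}
h_e+\gamma(t_{ke})=P_k+\tau d_{ke}n_{ke}.
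\end{equation}
\item[(R3)] If a left ray $e$ faces a right ray $e'$, then $h_e-h^0_e$ is the projection of $h_{e'}-h^0_{e'}$ to the $x$-axis. For the other left rays, $h_e=h^0_e$.
\end{itemize}
Note that \eqref{eq:base} also holds for incoming arcs. Rule (R3) preserves the gap between the asymptotes of facing rays, and serves only to make $\tau_0$ independent of that gap. Finally, we define the \emph{speed} of an edge $e$ from $p_k$ to $p_{k'}$ by
\[
\lambda_e=\frac{t_{k'e}-t_{ke}}{t^0_{k'e}-t^0_{ke}},
\]
and we set $\lambda_e=1$ for rays.

\begin{lemma}\label{lem:conf}
The quantities $h_e-h^0_e$, $P_k-p_k$, $t_{ke}-t^0_{ke}$, $d_{ke}-d^0_{ke}$ and $\lambda_e-1$ are smooth functions of $(\tau,a)$ that vanish at $(0,0)$. Their first and second derivatives are bounded by $C$. If $e$ is incoming at $p_k$, then $t_{ke}$ depends only on $\tau,a_1,\dots,a_{k-1}$.
\end{lemma}

\begin{proof}
There are at most $C$ steps, and each uses only data from further left. The only implicit step is (R1), where we invert $(t,t')\mapsto\gamma(t)-\gamma(t')$ near $(t^0_{ke},t^0_{ke'})$. The Jacobian there has absolute value at least $\sin\delta_\Gamma$. The denominator of $\lambda_e$ is at least $\delta$.
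\end{proof}

\section{Desingularizing Surfaces}\label{sec:desing}

We now pass to the scale of \eqref{eq:scaled} and attach a surface to each vertex.

\subsection{Scherk surfaces}\label{ssec:scherk}

For $0<\theta<\pi/2$, the Scherk surface
\[
\cos^2\theta\cosh\frac{x}{\cos\theta}-\sin^2\theta\cosh\frac{y}{\sin\theta}=\cos z
\]
is connected, properly embedded and minimal. We need two classical facts about it; see \cite{Kar} and \cite[\S2]{K}.
\begin{itemize}
\item[(S1)] Far from the $z$-axis it consists of four graphs over half-planes, which are spanned by $\vec e_z$ and the directions $(\pm\cos\theta,\pm\sin\theta,0)$. If $s$ is the coordinate in such a direction, the height is $\ee^{-s}$ times a function of $(\ee^{-s},z,\theta)$ that is smooth up to $\ee^{-s}=0$. Along these graphs the unit normal points into two opposite sectors.
\item[(S2)] The Gauss map sends each piece $\{j\pi\le z\le(j+1)\pi\}$, $j\in\Z$, conformally and bijectively onto a hemisphere $\{\pm\nu_z\ge0\}$ with four points of its equator removed.
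\end{itemize}

Let $2\theta\in[\delta_\Gamma,\pi-\delta_\Gamma]$ be the angle between the outgoing arcs at $p_k$. Scale the Scherk surface by $1/m_k$, and rotate it about the $z$-axis so that its ends have the directions of the four arcs at $p_k$. Then translate it parallel to the $xy$-plane so that the two incoming asymptotic planes contain the $z$-axis. Let $\Sigma_k$ be the quotient of the result by $z\mapsto z+2\pi$.

For a large $R\le C$, the surface $\Sigma_k$ is the union of a compact \emph{core} and four \emph{wings}
\begin{equation}\label{eq:wing}
(s,z)\mapsto s\,\eps_{ke}\gamma'(t^0_{ke})+\big(d^0_{ke}+f^0_{ke}(s,z)\big)n_{ke}+z\vec e_z,\qquad s\ge R .
\end{equation}
This defines the offsets $d^0_{ke}$. The function $f^0_{ke}$ is even, and it is $O(\ee^{-s})$, as is each of its derivatives. By (S1) we can orient $\Sigma_k$ so that $\nu=n_{ke}+O(\ee^{-s})$ on every wing.

We put $s=R$ on the core. The function $\psi_e$ is $\psi(s-R)$ on the wing $e$ and zero elsewhere. We also fix a smooth $\R^3$-valued field $V$ on $\Sigma_k$ that commutes with the reflection, equals $n_{ke}$ on the wing $e$, and satisfies $V\cdot\nu\ge1/2$. As $\theta$ ranges over a compact interval, these choices can be made with uniform bounds.

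Let $\xcal_k$ (for $j=2$) and $\ycal_k$ (for $j=0$) be the spaces of even functions on $\Sigma_k$ with finite norm
\[
\sup_{p\in\Sigma_k}\ \ee^{s(p)/2}\,\|u\|_{C^{j,\alpha}(B_1(p))}.
\]
Our unknown is
\[
\xi=(a,u_1,\dots,u_{N_I})\in\xcal:=\R^{4N_I}\times\prod_k\xcal_k,\qquad\text{and we put }\ycal:=\prod_k\ycal_k .
\]
Until Section \ref{sec:fix}, $\tau\ge0$ and $\|\xi\|$ are assumed to be small.

\subsection{Bending the wings}

For an arc $e$ at $p_k$ and $s\geq 0$, define
\[
t(s)=t_{ke}+\eps_{ke}\tau\lambda_es,\qquad
\kappa_{ke}(s)=d_{ke}n_{ke}+\eps_{ke}\lambda_e\int_0^s\gamma'(t(r))\,dr .
\]
The curve $\kappa_{ke}$ depends smoothly on $(\tau,a)$ up to $\tau=0$, where it is straight. By \eqref{eq:base},
\begin{equation}\label{eq:onarc}
P_k+\tau\kappa_{ke}(s)=h_e+\gamma(t(s)),
\end{equation}
so the cylinder over $\kappa_{ke}$ solves \eqref{eq:scaled}. The normal graph of a function $f$ over this cylinder is
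\[
Y_{ke}[f](s,z)=\kappa_{ke}(s)+f(s,z)\,n_e(t(s))+z\vec e_z .
\]
We define an immersion $X_k=X_k(\tau,\xi)$ of $\Sigma_k$ by $X_k(p)=p+u_kV$ on the core and by
\[
X_k(p)=(1-\psi_e)(p+u_kV)+\psi_e\,Y_{ke}[f^0_{ke}+u_k]\qquad\text{on the wing }e .
\]
It commutes with the reflection. By \eqref{eq:wing}, $X_k(0,0)$ is the inclusion. Let $\gcal_k(\tau,\xi)$ be the function $H-\tau\vec e_y\cdot\nu$ of the immersion $X_k$, and let $\gcal=(\gcal_k)_k$. Then $\gcal(0,0)=0$.

\subsection{Estimates}

Write $\ncal(f)$ for the function $H-\tau\vec e_y\cdot\nu$ of the graph $Y_{ke}[f]$, and put $\omega(s)=\tau\gamma'(t(s))$. Up to sign, the curvature of $\kappa_{ke}$ is $\omega_1$, its arc length derivative is $\omega_1\omega_2$, and the components of $\tau\vec e_y$ in the moving frame are $\omega_2$ and $\omega_1$. Hence
\begin{equation}\label{eq:N}
\ncal(f)=\Phi(\omega,\lambda_e,Jf)=B(\omega,\lambda_e,Jf)\cdot Jf .
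\end{equation}
Here $\Phi$ and $B$ are smooth where $|\omega||f|<1$ and $\lambda_e>0$, and they depend only on the signs in $\eps_{ke}$ and $n_e$. The second expression follows from the first because $f=0$ is a solution, that is, $\Phi(\omega,\lambda,0)=0$.

The derivatives of $\gamma'$ decay exponentially and $|t_{ke}|\le C$. They therefore absorb the factors $\tau s$ that appear when $t(s)$ is differentiated in $\lambda_e$. So, in the unweighted $C^1$ norm on the whole wing,
\begin{equation}\label{eq:omega}
\|\omega\|+\|D_a\omega\|+\|D_a^2\omega\|\le C\tau .
\end{equation}

\begin{lemma}\label{lem:G}
The map $\gcal(\tau,\cdot)$ is $C^1$ from a small ball of $\xcal$ to $\ycal$. With $\acal:=D_\xi\gcal(0,0)$,
\[
\|\gcal(\tau,0)\|\le C\tau,\qquad \|D_\xi\gcal(\tau,\xi)-\acal\|\le C(\tau+\|\xi\|).
\]
Moreover, $\tau^{-1}\gcal(\tau,0)$ converges in $\ycal$ as $\tau\to0$.
\end{lemma}

\begin{proof}
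On each compact part of $\Sigma_k$, the immersion $X_k$ is a smooth function of $(\tau,\xi)$ with values in $C^{2,\alpha}$. So $\gcal_k$ is smooth with values in $C^{0,\alpha}$, and all the assertions hold there.

For $s\ge R+1$ we have $\gcal_k=B(\omega,\lambda_e,Jf)\cdot Jf$ with $f=f^0_{ke}+u_k$. The first factor is a smooth function of $(\omega,\lambda_e,u_k)\in C^{0,\alpha}\times\R\times\xcal_k$ with values in unweighted $C^{0,\alpha}$. The second factor is affine in $u_k$ and carries the weight. So the product is a smooth map into the weighted space, and its first two derivatives are bounded by $C$. The assertions about $D_\xi\gcal$ follow from the chain rule, Lemma \ref{lem:conf} and \eqref{eq:omega}.

For $\xi=0$, the minimality of $\Sigma_k$ gives
\[
\gcal_k(\tau,0)=\big(B(\omega,\lambda_e,Jf^0_{ke})-B(0,1,Jf^0_{ke})\big)\cdot Jf^0_{ke},
\]
whose local $C^{0,\alpha}$ norm is at most $C\tau\ee^{-s}$. This decay is faster than the weight $\ee^{-s/2}$. Hence $\tau^{-1}\gcal_k(\tau,0)$ is bounded in $\ycal_k$, and its convergence on compact sets implies convergence in $\ycal_k$.
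\end{proof}

\section{Interaction Term}\label{sec:inter}

We now take $\tau>0$ and join the surfaces $X_k$ along the edges. Let $e$ be an edge from $p_k$ to $p_{k'}$, and put
\[
\ell=(t^0_{k'e}-t^0_{ke})/\tau\ \ge\ \delta/\tau .
\]
By \eqref{eq:onarc} and the definition of $\lambda_e$,
\[
\tau^{-1}P_k+\kappa_{ke}(s)=\tau^{-1}P_{k'}+\kappa_{k'e}(\ell-s).
\]
So, for $R+1\le s\le\ell-R-1$, the two translated wings are graphs over the same cylinder and along the same normal. Their heights are
\[
f_k(s,z)=(f^0_{ke}+u_k)(s,z),\qquad f_{k'}(s,z)=(f^0_{k'e}+u_{k'})(\ell-s,z).
\]
The speed $\lambda_e$ was introduced so that $\ell$ does not depend on $\xi$. Thus no derivative is lost when we differentiate in $\xi$.

We use the cut-off functions
\[
\chi_k=1-\psi(s-\tfrac34\ell),\quad \chi_{k'}=1-\psi(\tfrac14\ell-s),\quad
\eta_{k'}=\psi(s-\tfrac12\ell),\quad \eta_k=1-\eta_{k'},
\]
which satisfy $\chi_k\eta_k+\chi_{k'}\eta_{k'}=1$. Define
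\[
F_e=\chi_kf_k+\chi_{k'}f_{k'},\qquad
\ecal_e=\ncal(F_e)-\chi_k\ncal(f_k)-\chi_{k'}\ncal(f_{k'}).
\]
For $s\le\ell/4-1$ we have $F_e=f_k$ and $\ecal_e=0$, and symmetrically at the other end. In particular $\eta_k\ecal_e$ extends by zero to a function on $\Sigma_k$, and $\eta_{k'}\ecal_e$ to a function on $\Sigma_{k'}$.

We obtain an immersed surface $M(\tau,\xi)$ by joining the following pieces:
\begin{itemize}
\item the surfaces $\tau^{-1}P_k+X_k(\Sigma_k)$, with each wing that belongs to an edge cut at $s=R+1$;
\item the graphs of the functions $F_e$;
\item the cylinders over $\tau^{-1}(h_e+\gamma(\R))$, for the curves $\Gamma_i$ without vertices.
\end{itemize}
The system that we will solve is $\fcal=(\fcal_k)_k=0$, where
\[
\fcal_k(\tau,\xi):=\gcal_k(\tau,\xi)+\sum_{\text{edges $e$ at $p_k$}}\eta_k\ecal_e .
\]

\begin{lemma}\label{lem:glue}
If $\fcal(\tau,\xi)=0$, then $M(\tau,\xi)$ solves \eqref{eq:scaled}. The map $\fcal(\tau,\cdot)$ is $C^1$ from a small ball of $\xcal$ to $\ycal$, and
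\[
\|\fcal-\gcal\|+\|D_\xi(\fcal-\gcal)\|\le C\ee^{-\delta/(8\tau)} .
\]
\end{lemma}

\begin{proof}
On the pieces of the first kind, $\gcal_k=\fcal_k=0$. Along an edge, the system says that $\ncal(f_k)=-\eta_k\ecal_e$ and $\ncal(f_{k'})=-\eta_{k'}\ecal_e$. Therefore
\[
\ncal(F_e)=(1-\chi_k\eta_k-\chi_{k'}\eta_{k'})\,\ecal_e=0 .
\]

For the estimate, write
\[
\ecal_e=\big[\ncal(\chi_kf_k+\chi_{k'}f_{k'})-\ncal(\chi_kf_k)-\ncal(\chi_{k'}f_{k'})\big]
+\sum_{i=k,k'}\big[\ncal(\chi_if_i)-\chi_i\ncal(f_i)\big].
\]
The local $C^{2,\alpha}$ norms of $f_k$ and $f_{k'}$ are at most $C\ee^{-s/2}$ and $C\ee^{-(\ell-s)/2}$. With $J_i=J(\chi_if_i)$, the first bracket equals
\[
\int_0^1\!\!\int_0^1D_J^2\Phi(\omega,\lambda_e,\,rJ_k+r'J_{k'})\,(J_k,J_{k'})\,dr\,dr' ,
\]
so it is $O(\ee^{-\ell/2})$ in local $C^{0,\alpha}$ norms. The $i$th term of the sum vanishes outside the unit interval on which $\chi_i$ is not constant. On that interval $Jf_i$ is $O(\ee^{-3\ell/8})$, and by \eqref{eq:N} so is the term.

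The derivatives of these expressions in $\xi$ obey the same bounds. Indeed, a variation of $u_i$ decays as $f_i$ does, the derivatives of $\omega$ and $\lambda_e$ are bounded, and $\ell$ is fixed. On the support of $\eta_k$ the weight of $\ycal_k$ is at most $C\ee^{\ell/4}$. Hence $\eta_k\ecal_e$ and its derivative have norm at most $C\ee^{-\ell/8}$, and the same holds for $\eta_{k'}\ecal_e$.
\end{proof}

\section{Linear Operator}\label{sec:lin}

We first invert the Jacobi operator $L=\Delta+|A|^2$ of one Scherk surface, and then deduce that $\acal$ is invertible.

\subsection{The Jacobi operator of $\Sigma_k$}

Let $\wcal_k$ be the four-dimensional space spanned by $\psi_e$ and $s\psi_e$ for the two outgoing wings $e$. The operator $L$ maps $\psi_e$ and $s\psi_e$ into $\ycal_k$ for each of the four wings, because its coefficients differ from those of $\partial_s^2+\partial_z^2$ by $O(\ee^{-s})$.

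\begin{prop}\label{prop:L}
The map $L:\xcal_k\oplus\wcal_k\to\ycal_k$ is an isomorphism, and $\|L^{-1}\|\le C$.
\end{prop}

\begin{proof}
\emph{Step 1: the index is zero.} The coordinate $z$ is harmonic on $\Sigma_k$. On a wing, its conjugate differential is closed and equals $\pm ds+O(\ee^{-s})$. Its period around the wing must then vanish, so it equals $\pm d\sigma$ with $\sigma=s+O(\ee^{-s})$. Thus $(\sigma,z)$ are conformal coordinates far out on the wing, and $\Sigma_k$ is conformally a compact surface with four punctures.

Let $\Delta_0$ be the Laplacian of an even conformal metric that equals $d\sigma^2+dz^2$ far out. Up to multiplication by a positive function tending to $1$, $L$ is $\Delta_0$ plus a decaying potential. This potential is a compact operator $\xcal_k\to\ycal_k$.

Consider $\Delta_0$ on the sum of $\xcal_k$ and the span of all four $\psi_e$. Its kernel consists of the constants, and its image consists of functions with integral zero. Conversely, let $E\in\ycal_k$ have integral zero. Far out on each wing, $\Delta_0w=E$ has a solution $w=O(\ee^{-\sigma/2})$. To find it, integrate the $z$-average of $E$ twice from infinity, and convolve the rest with the Green function of the cylinder for functions of zero $z$-average, which decays like $\ee^{-|\sigma|}$. After cutting off $w$ and subtracting, we may assume that $E$ has compact support. Then $\Delta_0v=E$ has an even solution on the compact surface. It is harmonic near the punctures, so on each wing it is a constant plus $O(\ee^{-\sigma})$.

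The kernel and cokernel therefore both have dimension one. It follows that $\Delta_0$, and hence $L$, has index $-4$ on $\xcal_k$. So $L$ has index $0$ on $\xcal_k\oplus\wcal_k$.

\emph{Step 2: the kernel is trivial.} Let $v\in\xcal_k\oplus\wcal_k$ satisfy $Lv=0$, and let $\mu_e$ be the coefficient of $s\psi_e$ in $v$. The components of $\nu$ satisfy $L\nu=0$. Green's formula for $v$ and $\nu$ on $\{s\le S\}$, with $S\to\infty$, gives $2\pi\sum\mu_en_{ke}=0$. The two outgoing normals are independent, so both $\mu_e$ vanish. Thus $v$ is bounded, $\nabla v$ decays exponentially, and
\begin{equation}\label{eq:energy}
\int_{\Sigma_k}|\nabla v|^2-|A|^2v^2=0 .
\end{equation}

The planes $z=j\pi/m_k$ cut $\Sigma_k$ into $2m_k$ pieces $D$. By (S2), the Gauss map identifies each $D$ with a hemisphere, and the part of \eqref{eq:energy} over $D$ becomes
\[
Q(v)=\int_{\text{hemisphere}}|\nabla v|^2-2v^2 .
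\]
On the equator, $\nu_z$ vanishes and has constant nonzero normal derivative. So Green's formula for $v$ and $\nu_z$ on $D$ shows that $v$ has mean zero on the equator.

Write $v=v_0+v_1$ on the hemisphere, where $v_0$ is the average of $v$ under rotations about the $z$-axis. Then $Q(v)=Q(v_0)+Q(v_1)$, the function $v_0$ vanishes on the equator, and $v_1$ has mean zero. The first Dirichlet eigenvalue of the hemisphere is $2$, with eigenfunction $\nu_z$. The first nonzero Neumann eigenvalue is also $2$, with eigenfunctions $\nu_x$ and $\nu_y$. Hence $Q(v)\ge0$, with equality only if $v=\vec b\cdot\nu$ on $D$ for some $\vec b\in\R^3$.

By \eqref{eq:energy}, equality holds on every piece. By unique continuation, $v=\vec b\cdot\nu$ on all of $\Sigma_k$ for a single $\vec b$. Since $v$ is even, $\vec b\cdot\vec e_z=0$. Since $v$ decays on the incoming wings, $\vec b$ is orthogonal to their two independent normals. So $v=0$.

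\emph{Step 3: the bound.} Up to a rigid motion, $\Sigma_k$ is determined by $m_k$ and by $\theta$, which lies in a compact interval. Identify the surfaces for nearby $\theta$ by diffeomorphisms that preserve the wing coordinates. By (S1), $L$ then depends continuously on $\theta$ in operator norm, and so does $L^{-1}$.
\end{proof}

\subsection{The linearized system}

\begin{prop}\label{prop:A}
The map $\acal:\xcal\to\ycal$ is an isomorphism, and $\|\acal^{-1}\|\le C$.
\end{prop}

\begin{proof}
Let a dot denote the derivative at $(\tau,\xi)=(0,0)$ in a direction $\dot\xi=(\dot a,\dot u)$. Since $\Sigma_k$ is minimal, the $k$th component of $\acal\dot\xi$ is $L(\dot X_k\cdot\nu)$. At $\tau=0$ we have $\kappa_{ke}(s)=d_{ke}n_{ke}+\eps_{ke}\lambda_es\,\gamma'(t_{ke})$. Since $\nu-n_{ke}$ and $f^0_{ke}$ are $O(\ee^{-s})$, it follows that
\begin{equation}\label{eq:var}
\dot X_k\cdot\nu=v_k+\sum_{e\text{ at }p_k}\big(\dot d_{ke}\pm\dot t_{ke}\sech(t^0_{ke})\,s\big)\psi_e,
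\qquad v_k=(V\cdot\nu)\,\dot u_k+K_k\dot a,
\end{equation}
where $K_k:\R^{4N_I}\to\xcal_k$ is linear and $\|K_k\|\le C$. We may use the $v_k$ as unknowns in place of the $\dot u_k$, since this change of variables and its inverse are bounded by $C$.

By (R2), the outgoing terms of the sum in \eqref{eq:var} depend only on $\dot a_k$, and they identify $\R^4$ with $\wcal_k$. By Lemma \ref{lem:conf}, the incoming terms depend only on $\dot a_1,\dots,\dot a_{k-1}$, and $L$ maps them into $\ycal_k$. Given $E\in\ycal$, Proposition \ref{prop:L} therefore determines $(v_k,\dot a_k)$ uniquely from the $k$th equation of $\acal\dot\xi=E$, successively for $k=1,\dots,N_I$. At each step their norm is at most $C\|E\|$.
\end{proof}

\section{Fixed Point Argument}\label{sec:fix}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Existence.} Let $\ical(\xi)=\xi-\acal^{-1}\fcal(\tau,\xi)$. By Lemmas \ref{lem:G} and \ref{lem:glue} and Proposition \ref{prop:A},
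\[
\|\ical(0)\|\le C\tau,\qquad\|D\ical(\xi)\|\le C(\tau+\|\xi\|).
\]
So for small $\tau$, $\ical$ is a contraction of a small ball of $\xcal$ into itself. Its fixed point satisfies $\|\xi_\tau\|\le C\tau$, and hence
\[
\xi_\tau=\ical(0)+O(\tau^2)=-\acal^{-1}\gcal(\tau,0)+O(\tau^2).
\]
By the last assertion of Lemma \ref{lem:G},
\begin{equation}\label{eq:limit}
\tau^{-1}\xi_\tau\text{ converges in $\xcal$ as }\tau\to0 .
\end{equation}
By Lemma \ref{lem:glue}, $M=M(\tau,\xi_\tau)$ solves \eqref{eq:scaled}, and by elliptic regularity it is smooth. Let $\wt M_\tau$ be the lift of $M$ to $\R^3$, scaled by $\tau$. It solves \eqref{eq:sts}, and (ii) and (iii) hold by construction.

\emph{Embeddedness.} Define a map $\Pi$ from the domain of $M$ to $G$ as follows. It sends the core of $\Sigma_k$ to $p_k$, and it sends the circle with coordinate $s$ along $e$ to the point of $e$ at arc length $\tau s$ from $p_k$. The two ends of an edge give the same definition. On a cylinder without vertices, $\Pi$ is the obvious projection. By Lemma \ref{lem:conf} and \eqref{eq:onarc}, and because edges have bounded length and rays have speed $1$,
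\begin{equation}\label{eq:near}
\text{at the original scale, each point $\zeta$ lies within $C\tau$ of }\{\Pi(\zeta)\}\times\R .
\end{equation}
So the immersion is proper, and therefore complete.

Suppose that $\zeta$ and $\zeta'$ have the same image in $\R^2\times(\R/2\pi\Z)$. By \eqref{eq:near}, Lemma \ref{lem:close} applies to $\Pi(\zeta)$ and $\Pi(\zeta')$ with $r=C\tau$.

In case (a), both points lie in a region $\{s\le C\}$ of one $\Sigma_k$. There the immersion is a translate of $X_k$, which is $C\tau$-close to the inclusion in $C^1$. So $\zeta=\zeta'$ for small $\tau$.

In case (b), if one of the points has $s\le R+1$ for some vertex, we are back in case (a). Otherwise, at the original scale, both points lie on one normal graph of height at most $C\tau$ over a grim reaper. Again $\zeta=\zeta'$.

In case (c), consider either ray at the original scale. The point $h_e+\gamma(t(s))$ is at distance at least $\sech t(s)\ge\ee^{-\tau s}/C$ from the asymptote of the ray. The graph over it has height at most $C\tau\ee^{-s/2}$, or zero if the curve has no vertices. So each of the two ends stays strictly on its own side of its asymptotic plane. By (R3) these two planes are still in their original order, so case (c) cannot occur. This proves (i).

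\emph{Convergence.} Let $U$ be at distance $r>0$ from the vertices. By \eqref{eq:near}, for $\tau$ close to $0$, the part of $M$ over $\tau^{-1}U$ consists of normal graphs whose heights have local $C^{2,\alpha}$ norm at most $C\ee^{-r/(4\tau)}$. The heights solve the uniformly elliptic equation $\ncal(f)=0$, which has the solution $f=0$. Interior estimates give the same bound, with another constant, for their derivatives of any order. At the original scale the heights are therefore $O(\tau^{1-j}\ee^{-r/(4\tau)})$ in $C^j$, with constants depending on $j$. The underlying grim reapers are translates of the original ones by $h_e-h^0_e=O(\tau)$. This proves (iv).

By \eqref{eq:near}, on a fixed compact set and for $\tau$ close to $0$, the surface $\tau^{-1}(\wt M_\tau-p_k)$ coincides with the lift of
\[
\tau^{-1}(P_k-p_k)+X_k(\Sigma_k).
\]
The vector $\tau^{-1}(P_k-p_k)$ has a limit, by Lemma \ref{lem:conf} and \eqref{eq:limit}. The immersion $X_k$ tends to the inclusion locally in $C^{2,\alpha}$, and interior estimates improve the convergence of the surfaces to every $C^j$. The limit is a translate of the lift of $\Sigma_k$, which has period $2\pi/m_k$. This proves (v).
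\end{proof}

\begin{remark}
The proof also shows that $\wt M_\tau$ lies within $C\tau$ of $\bigcup_i\wt\Gamma_i$, and that each end is exponentially asymptotic to a translate by $O(\tau)$ of the original end. One can keep the left ends exactly in place, as in \cite{N2}, by replacing (R3) with $h_e=h^0_e$. Only case (c) above is affected, and it does not arise once $\tau$ is also small compared with the gaps between facing asymptotes.
\end{remark}

\end{document}
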